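\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\fg{\mathfrak g}
\newcommand\To{\longrightarrow}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand{\sslash}{/\!/}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pgap}{\vspace{5pt}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The McKay correspondence via VGIT of a vector space}
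\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Hilbert scheme of $n$ points in the plane and the symmetric product orbifold are two GIT quotients of one vector space if and only if $n\leq 5$. The obstruction is a general one: for any representation of a connected reductive group, the fundamental group of the smooth locus of the quotient is built from abelian groups and copies of $S_5$. We also prove that the minimal resolution of a Kleinian singularity is a GIT quotient of a smooth affine variety only in type $A$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space and $\Gamma\subset SL(V)$ a finite group. The McKay correspondence compares the orbifold $[V/\Gamma]$ with a crepant resolution $Y$ of the singularity $X=V/\Gamma$. Abdelgadir and Segal \cite{AS} asked whether the two can be obtained from a single action of a reductive group $G$ on a variety $Z$, by changing the stability condition. They constructed such a $Z$ for the $D_4$ surface singularity. As a further test case they proposed the symmetric product of three copies of $\C^2$, resolved by the Hilbert scheme.
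\pgap

The value of such a construction depends on the singularities of $Z$. For toric resolutions one can take $Z$ to be a vector space. This is a gauged linear sigma model (GLSM) with no superpotential, and it is the setting in which wall-crossing techniques work best. The variety in \cite{AS} is singular, and is not even a complete intersection. So it is natural to ask:
\begin{center}\emph{When can $Z$ be chosen to be a vector space, or at least smooth and affine?}\end{center}
\pgap

We answer this completely for symmetric products of the plane and for Kleinian singularities, and we give a strong necessary condition for an arbitrary $\Gamma$.
\begin{itemize}\setlength{\itemsep}{4pt}
\item For $n\leq 5$ there is a Calabi--Yau representation of a connected group whose two phases are $[(\C^2)^n/S_n]$ and $\Hilb^n(\C^2)$. For $n\geq 6$ the Hilbert scheme is not a GIT quotient of any smooth affine variety (Theorem \ref{thm.hilb}).
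\item If some resolution of $V/\Gamma$ is a GIT quotient of a smooth affine variety, then $\Gamma$ has a subnormal series whose factors are abelian or $S_5$ (Theorem \ref{thm.res}).
\item The minimal resolution of a Kleinian singularity of type $D$ or $E$ is never a GIT quotient of a smooth affine variety (Theorem \ref{thm.klein}). So the singularities in \cite{AS} cannot be avoided.
\end{itemize}

Behind the first two statements is a theorem in invariant theory. If a \emph{connected} reductive group $G$ acts on a vector space $H$, then the fundamental group of the smooth locus of $H\sslash G$ has a subnormal series of the same kind (Theorem \ref{thm.pi1}). There is no other hypothesis on $G$ or $H$. Thus $A_5$ is the only non-abelian finite simple group that such quotients can involve.

The method also restricts models with a superpotential. For example, if $n\geq 6$ then the symmetric product orbifold is not a phase of any homogeneous model with connected gauge group whose equations are semi-invariants (Theorem \ref{thm.eqs}).

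\begin{rem}
We work over $\C$, and reductive groups may be disconnected. As in \cite{AS}, the \emph{GIT quotient} of an affine $Z$ for a character $\theta$ is the stack $[Z^{ss}_\theta/G]$. We write $Z\sslash_\theta G$ for the quotient variety, and $Z\sslash G$ when $\theta$ is trivial. Theorem \ref{thm.klein} holds for the quotient variety too.
\end{rem}

\begin{rem}
The number five comes from Sato and Kimura's classification of irreducible prehomogeneous vector spaces \cite{SK}. It is familiar from the work of Wright--Yukie \cite{WY} and Bhargava \cite{Bh} on fields and rings of low degree. Our main task in Section \ref{sec.obstruction} is to reduce an arbitrary representation to that classification. The positive result in Section \ref{sec.construction} rests on the parametrizations of algebras of degree at most five due to Miranda, Casnati--Ekedahl and Casnati \cite{Mi, CE, Ca}.

Some constraints on $H\sslash G$ were already known. Kempf \cite{Ke} proved that it is a plane if it has dimension two and $G$ is connected and semisimple. In general it is of klt type \cite{BGLM}, so the fundamental group of its smooth locus is finite, and has an abelian normal subgroup whose index is bounded in terms of the dimension \cite{BFMS}. Our constraint is independent of the dimension.
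\end{rem}

\begin{rem}
We do not settle the question for complete intersections cut out by arbitrary non-abelian equations, which is the general form of a GLSM. In particular we do not decide whether such a model exists for $\Hilb^6(\C^2)$ and its orbifold, or in type $E_8$.
\end{rem}

\section{The obstruction}\label{sec.obstruction}

Call a group \emph{$S_5$-solvable} if it has a finite subnormal series in which each factor is abelian or isomorphic to $S_5$. This class is closed under quotients and extensions, and it contains no non-trivial perfect group. The composition factors of a finite $S_5$-solvable group are cyclic or $A_5$. In particular $S_n$ is $S_5$-solvable exactly when $n\leq 5$.

If $P$ is a connected algebraic group and $K$ is a closed subgroup, there is an exact sequence
\begin{equation}\label{homog}
\pi_1(P)\To \pi_1(P/K)\To \pi_0(K)\To 1
\end{equation}
whose first term is abelian. So $\pi_1(P/K)$ is $S_5$-solvable if and only if $\pi_0(K)$ is. We will also often use the fact that removing a subset of codimension at least two from a smooth variety does not change its fundamental group.

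\begin{thm}\label{thm.pi1}
Let $H$ be a representation of a connected reductive group $G$.
\begin{enumerate}
\item If $\Omega\subset H$ is a non-empty $G$-invariant open set with $\cO(\Omega)^G=\cO(H)^G$, then $\pi_1(\Omega)$ is $S_5$-solvable.
\item The fundamental group of the smooth locus of $H\sslash G$ is $S_5$-solvable.
\end{enumerate}
\end{thm}

The proof takes three lemmas. The first is read off from \cite{SK}, and the other two remove its hypotheses in turn.

\begin{lem}\label{lem.irred}
Suppose that $H$ is irreducible and $G$ has a dense orbit $\Omega\subset H$. Then $\pi_1(\Omega)$ is $S_5$-solvable.
\end{lem}
\begin{proof}
We may replace $G$ by its image in $GL(H)$ and adjoin the scalars, since this does not change $\Omega$. The characters of $G$ then have rank one, so up to scale there is at most one irreducible semi-invariant $f$. If there is none then $H\setminus\Omega$ contains no divisor and $\pi_1(\Omega)=1$. Otherwise $\pi_1(\Omega)=\pi_1(\{f\neq 0\})$.

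Suppose that $G'\times GL_k$ acts on $W\otimes \C^k$ with a dense orbit $\Omega$, where $k<\dim W=m$. Then $\Omega$ is a $GL_k$-bundle over the dense $G'$-orbit in $\Gr(k,W)=\Gr(m-k,W^\vee)$. So is the dense orbit in the castling transform $W^\vee\otimes\C^{m-k}$, with $GL_{m-k}$ in place of $GL_k$. Hence the conclusion is invariant under castling, and we may assume that $(G,H)$ is in the table of \cite[\S7]{SK}. The entries which have a semi-invariant $f$ are of three kinds.
\pgap

(a) \emph{Spaces of parabolic type} (see \cite{Ru}). Here $H=\fg_1$ for the $\Z$-grading of a simple Lie algebra $\fg$ defined by a maximal parabolic subalgebra, and the group is the Levi subgroup $G_0$ of the adjoint group.

Let $d$ be the grading element, which spans the centre of $\fg_0$, and take $e\in\Omega$. The differential of the character of $f$ is a non-zero multiple of the Killing pairing with $d$, and it vanishes on the stabilizer of $e$ in $\fg_0$. The orthogonal complement of this stabilizer is $[e,\fg_{-1}]$. So $2d=[e,e']$ for some $e'\in\fg_{-1}$, and $(e,2d,e')$ is an $\mathfrak{sl}_2$-triple. The stabilizer of $e$ in $G_0$ is then the centralizer of the triple, which is a Levi factor of the centralizer of $e$ in the adjoint group. Its component group is $(\Z_2)^k$, $S_3$, $S_4$ or $S_5$ \cite[\S6.1, \S8.4]{CM}. Now apply \eqref{homog}.
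\pgap

(b) \emph{Restrictions of spaces in (a) to subgroups.} These are the trivial spaces, obtained by restriction from $GL_m\times GL_m$ acting on matrices; the entries involving $\mathrm{Spin}_7$, $\mathrm{Spin}_9$ or $G_2$, obtained from $SO_m\times GL_k$; and the entry involving $\mathrm{Spin}_{11}$, obtained from $\mathrm{Spin}_{12}$. Restriction does not change $f$, so these cases follow from (a).
\pgap

(c) \emph{The group $Sp_{2m}\times GL_2$ acting on $\Hom(\Sym^2\C^2,\C^{2m})$, for $m\geq 2$.} Pulling back the symplectic form makes $\Omega$ a bundle over the space of non-degenerate binary quadratic forms, which occurs in (a). By Witt's theorem the fibre is a single $Sp_{2m}$-orbit. Its stabilizer is that of a non-zero vector in $Sp_{2m-2}$, which is connected. So the fibre is simply connected.
\end{proof}

\begin{lem}\label{lem.affine}
Let a connected linear algebraic group $P$ act on an affine space $A$ by affine transformations, with a dense orbit $\Omega$. Then $\pi_1(\Omega)$ is $S_5$-solvable.
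\end{lem}
\begin{proof}
We use induction on $\dim A$, and assume that $P$ acts faithfully. Let $T$ be the space of translations of $A$, which is a representation of $P$.

Suppose that $T$ has a proper non-zero subrepresentation $T'$. Then $\Omega$ is a fibre bundle over the dense orbit $P/K\subset A/T'$. The fibre is a $K$-orbit which is open in a translate of $T'$. It is irreducible, so it is a single $K^0$-orbit. By induction the base and the fibre have $S_5$-solvable fundamental groups, hence so does $\Omega$.

Now suppose that $T$ is irreducible. The unipotent radical of $P$ acts trivially on $T$, so it consists of translations, and these form a subrepresentation of $T$. If this is all of $T$ then $\Omega=A$. Otherwise $P$ is reductive. It then fixes a point of $A$, and Lemma \ref{lem.irred} applies.
\end{proof}

The next lemma is the key step. It replaces the existence of a dense orbit by the absence of invariant functions, which is a much weaker condition.

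\begin{lem}\label{lem.null}
Let $\Delta\in\cO(H)$ be a semi-invariant and let $H_\Delta=\{\Delta\neq 0\}$. If $\cO(H_\Delta)^G=\C$ then $\pi_1(H_\Delta)$ is $S_5$-solvable.
\end{lem}
\begin{proof}
There is a unique closed orbit $Gh\subset H_\Delta$. Let $K$ be the stabilizer of $h$, and let $N=H/\fg h$ be the slice representation. By Luna's slice theorem \cite{Lu1} we have $H_\Delta\cong G\times_K N$ and $\cO(N)^K=\C$. It follows that $\cO(N)^{K^0}=\C$ too. As $H_\Delta$ is homotopy equivalent to $G/K$, it is enough to show that $\pi_0(K)$ is $S_5$-solvable.

Choose a Borel subgroup of $K^0$ and a maximal torus $T$ inside it, and let $K'\subset K$ be the subgroup normalizing both. Then $K'\cap K^0=T$ and $K'/T=\pi_0(K)$. Let $S\subset T$ be the identity component of the subgroup fixed by $K'$. The sum of the positive coroots is a regular cocharacter, and it lies in $S$. So the centralizer of $S$ in $K^0$ is $T$, and its centralizer in $K$ is $K'$.

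We claim that $N^S=0$. If not, let $\chi$ be a $T$-weight of $N^S$. All of its conjugates $\gamma\chi$, for $\gamma\in K'/T$, are also weights of $N^S$. For any cocharacter $\lambda$ of $T$ we have
$$\Big\langle \sum_\gamma \gamma\chi,\,\lambda\Big\rangle=\Big\langle \chi,\,\sum_\gamma\gamma^{-1}\lambda\Big\rangle=0,$$
since $\sum\gamma^{-1}\lambda$ is a cocharacter of $S$. So $\sum\gamma\chi=0$. Adding up one weight vector for each distinct conjugate of $\chi$, we get a non-zero $u\in N^S$ whose $T$-orbit is closed. Luna's criterion \cite{Lu2} says that a point fixed by a reductive subgroup has a closed orbit if and only if its orbit under the centralizer of that subgroup is closed. So $K^0u$ is closed, which contradicts $\cO(N)^{K^0}=\C$.

The centralizer $Z_G(S)$ is connected, because $S$ is a torus. It acts on the vector space $H^S$, which contains $h$. By the claim
$$H^S=(\fg h)^S=\fg^S h,$$
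so the orbit of $h$ is dense in $H^S$. Its stabilizer is $K'$. By Lemma \ref{lem.affine} the group $\pi_0(K')=\pi_0(K)$ is $S_5$-solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pi1}]
(1) Let $\Delta$ be an equation for the union of all the divisors in $H\setminus\Omega$. It is a semi-invariant, and $\pi_1(\Omega)=\pi_1(H_\Delta)$. Each homogeneous component $\Delta_j$ of $\Delta$ is a semi-invariant for the same character. So $\Delta_j/\Delta$ lies in $\cO(\Omega)^G$ and is therefore a polynomial, which forces $\Delta$ to be homogeneous. Now let $\C^*$ act on $H$ by scaling. Then $\Delta$ is semi-invariant for $G\times\C^*$, and
$$\cO(H_\Delta)^{G\times\C^*}=\cO(H)^{G\times\C^*}=\C.$$
Apply Lemma \ref{lem.null} to this larger group.

(2) Let $\Omega$ be the preimage of the smooth locus of $H\sslash G$. Since $H\sslash G$ is normal, $\Omega$ satisfies the hypothesis of (1). The fibres of the quotient map are connected, because $G$ is connected and each fibre contains a unique closed orbit. So $\pi_1(\Omega)$ surjects onto the fundamental group of the smooth locus.
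\end{proof}

Now we return to the McKay correspondence. In the next theorem $G$ may be disconnected, and the resolution need not be crepant.

\begin{thm}\label{thm.res}
Let $\Gamma\subset SL(V)$ be finite and let $Y$ be a resolution of $X=V/\Gamma$. If $Y\cong[Z^{ss}_\theta/G]$ for some smooth affine $Z$ and reductive $G$, then $\Gamma$ is $S_5$-solvable.
\end{thm}
\begin{proof}
Discarding the components of $Z$ which have no semistable points, we may assume that $Z^{ss}_\theta$ is dense. The ring $\cO(Y)=\cO(Z^{ss}_\theta)^G$ is finite over $\cO(Z)^G$, and $Z$ is normal, so
\begin{equation}\label{affinization}
\cO(Z)^G=\cO(Y)=\cO(X).
\end{equation}
Take a point on the closed orbit lying over $0\in X$, with stabilizer $L$ and slice representation $N$. By the slice theorem the germs $(X,0)$ and $(N\sslash L,0)$ are analytically isomorphic, and this isomorphism lifts to the GIT quotients. So the fibre $F\subset Y$ over $0$ is the central fibre of $N\sslash_\theta L$, and $L$ acts freely on the semistable points lying over it.

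We claim that $L$ is connected. Let $\widetilde F$ be the central fibre of $N\sslash_\theta L^0\to N\sslash L^0$. It is connected, since the argument for \eqref{affinization} shows that this projective morphism is its own Stein factorization. The group $\pi_0(L)$ acts freely on $\widetilde F$ with quotient $F$. But $F$ is simply connected, because resolving a quotient singularity does not change the fundamental group of a small neighbourhood \cite[Theorem 7.8]{Ko}. So $\pi_0(L)=1$.

Both $X$ and $N\sslash L$ are cones, so their smooth loci have the same fundamental group. As $\Gamma$ contains no reflections, this group is $\Gamma$. Now apply Theorem \ref{thm.pi1}(2).
\end{proof}

\begin{eg}
Every non-solvable finite subgroup of $SL_2$ or $SL_3$ surjects onto $A_5$, $A_6$ or $PSL_2(\mathbb F_7)$, so it is not $S_5$-solvable. Hence no resolution of the corresponding singularity is a GIT quotient of a smooth affine variety.

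The orbifolds are constrained in the same way. If $G$ is connected and $[H^{ss}_\theta/G]\cong[V/\Gamma]$, then $\Gamma$ is a quotient of $\pi_1(H^{ss}_\theta)$, so it is $S_5$-solvable by Theorem \ref{thm.pi1}(1). This restricts the groups which can occur in a Landau--Ginzburg orbifold phase of a GLSM with connected gauge group.
\end{eg}

We end this section by allowing $Z$ to be singular. If $\Gamma$ involves a simple group other than $A_5$, then that group has to act on the equations of $Z$.

\begin{thm}\label{thm.eqs}
Let $H$ be a representation of a connected reductive group $G$, with a commuting linear action of $\C^*$ of positive weights. Let $Z\subset H$ be a $\C^*$-invariant closed subscheme whose ideal is generated by a finite-dimensional $G$-submodule $E\subset\cO(H)$. Suppose that $[Z^{ss}_\theta/G]\cong[V/\Gamma]$.

Then there is a point of $Z^{ss}_\theta$ with stabilizer $\Gamma$, and the kernel of the resulting action of $\Gamma$ on $E$ has only cyclic groups and $A_5$ as composition factors.
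\end{thm}

So if $\Gamma=S_n$ with $n\geq 6$ then $\Gamma$ acts faithfully on $E$. In particular $Z$ cannot be cut out by semi-invariants, nor by an invariant system of fewer than $n-1$ equations.

The proof needs one more lemma. Finite principal isotropy groups of irreducible representations were classified by A.~M.~Popov \cite{Po}. We do not use his tables. Instead we reduce to slices with one-dimensional quotient, a device familiar from the theory of polar representations \cite{DK}.

\begin{lem}\label{lem.principal}
Let $H$ be a representation of a connected semisimple group $G$, whose principal isotropy group $F$ is finite. Then the composition factors of $F$ are cyclic or $A_5$.
\end{lem}
\begin{proof}
We may assume that $G$ is simply connected. Write $\pi:H\to B=H\sslash G$ for the quotient. Over the principal stratum it is a fibre bundle $H_\pr\to B_\pr$ with fibre $G/F$. So we have an exact sequence
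$$\pi_2(B_\pr)\To F\stackrel{\iota}{\To}\pi_1(H_\pr)\To\pi_1(B_\pr),$$
and $\ker\iota$ is abelian. Let $M$ be the largest normal subgroup of $\iota(F)$ whose composition factors are cyclic or $A_5$. It is normal in $\pi_1(H_\pr)$. It is enough to show that $\iota(F)/M$ is abelian. The group $\pi_1(H_\pr)$ is generated by conjugates of meridians around the divisors $D\subset H\setminus H_\pr$, so we only need to check that one meridian $\gamma$ for each $D$ centralizes $\iota(F)/M$.

As $G$ has no characters, $D$ is the zero locus of an invariant function. So it is the preimage of a divisor in $B$. Take a general point $b$ of this divisor. Let $G/L$ be the closed orbit over $b$, and write its slice representation as $N^L\oplus N'$. The Luna stratum through $b$ has codimension one, so $\dim N'\sslash L=1$. Hence $L^0\times\C^*$ has a dense orbit in $N'$, with finite stabilizer. This stabilizer is $S_5$-solvable by Lemma \ref{lem.affine}. It contains $F\cap L^0$ as a normal subgroup, where we realize $F$ as the stabilizer of a general point of the slice. Since $F\cap L^0$ is also normal in $F$, we get $\iota(F\cap L^0)\subset M$.

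Let $\cU$ be the preimage of a small connected neighbourhood of $b$. By the slice theorem it maps to $G/L$, so we have a homomorphism
$$\pi_1(\cU\cap H_\pr)\To\pi_1(\cU)\To\pi_1(G/L)=\pi_0(L).$$
Choose the base point and the meridian $\gamma$ in $\cU\cap H_\pr$. This homomorphism kills $\gamma$, and on $F$ it is the natural map. The image of $F$ in $\pi_1(\cU\cap H_\pr)$ is normal, so for $f\in F$ the commutator $[\gamma,f]$ is the image of some $f'\in F$. Then $f'$ maps to the identity in $\pi_0(L)$. So $f'\in F\cap L^0$, and $\iota(f')\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.eqs}]
The variety $X=V/\Gamma$ is affine and is projective over $Z\sslash G$, so it is finite over $Z\sslash G$. Hence the induced action of $\C^*$ contracts $X$ to a single fixed point $x_0$. Choose $h\in Z^{ss}_\theta$ lying over $x_0$. Stabilizers can only grow under specialization, so the stabilizer of $h$ is $\Gamma$.

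The stabilizer of $h$ in $G\times\C^*$ is an extension of $\C^*$ by $\Gamma$. Its identity component $S$ is a one-dimensional torus which commutes with $\Gamma$. Every $S$-fixed point of the smooth variety $Z^{ss}_\theta$ lies over $x_0$, so $(T_hZ)^S\subset\fg h$. Let $G_1\subset G$ be the centralizer of $S$. It is connected and contains $\Gamma$. The normal space to the orbit $G_1h$ in $H^S$ is
$$(H/\fg h)^S=(H/T_hZ)^S\;\subset E^\vee.$$
So the kernel $\Gamma_1$ of the action of $\Gamma$ on $E$ acts trivially on this normal space.

Let $G'$ be the derived group of $G_1$. Choose a semi-invariant $s$ for a positive power of $\theta$ with $s(h)\neq 0$. The orbit $G'h$ is closed in $Gh$, which is closed in $\{s\neq 0\}$. As $s$ is constant on $G'h$, this orbit is closed in $H^S$. Its normal space is an extension of the previous one by the trivial representation $\fg_1/\fg'$. By the slice theorem the principal isotropy group of $G'$ on $H^S$ is the kernel of the action of $\Gamma\cap G'$ on this normal space. So it is finite, and contains $\Gamma_1\cap G'$ as a normal subgroup. Since $\Gamma_1/(\Gamma_1\cap G')$ is abelian, the theorem follows from Lemma \ref{lem.principal}.
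\end{proof}

\section{The construction}\label{sec.construction}

We now show that Theorem \ref{thm.res} is sharp for symmetric products.
\pgap

Fix $2\leq n\leq 5$ and a vector space $U$ of dimension $n-1$. If $n=4$ or $5$, fix a second vector space $W$, of dimension $2$ or $5$ respectively. Define a group $G$ and a representation $H$ as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$n$ & $G$ & $H$ \\ \hline
2 & $GL(U)$ & $\Sym^2U^\vee$\\
3 & $GL(U)$ & $\Sym^3U^\vee\otimes\det U$\\
4 & $\{(g,g')\in GL(U)\times GL(W):\ \det g'=\det g\}$ & $\Sym^2U^\vee\otimes W$\\
5 & $\{(g,g')\in GL(U)\times GL(W):\ \det g'=(\det g)^2\}$ & $U^\vee\otimes\wedge^2W^\vee\otimes\det U$
\end{tabular}
\end{center}
\pgap

In each case $G$ is connected, $\dim G=\dim H$, and the characters of $G$ are the powers of $\det U$. The determinant of $H$ is $(\det U)^{-2}$; the exponents in the four rows are $-2$, $-6+4$, $-8+6$ and $-10-32+40$. Set
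$$A=\C\oplus U\quad\quad\mbox{and}\quad\quad Z=H\oplus A\oplus A.$$
Then $\det Z$ is trivial, which is the Calabi--Yau condition. Let $\vartheta$ be the character $\det U$. Our sign convention is that semistability for $\theta$ is tested by elements of $(\cO(Z)\otimes\theta^k)^G$ with $k>0$.

\begin{thm}\label{thm.hilb}\leavevmode
\begin{enumerate}\setlength{\itemsep}{4pt}
\item For $2\leq n\leq 5$ we have
$$[Z^{ss}_{-\vartheta}/G]\cong[(\C^2)^n/S_n]\quad\quad\mbox{and}\quad\quad[Z^{ss}_{\vartheta}/G]\cong\Hilb^n(\C^2).$$
\item For $n\geq 6$, the variety $\Hilb^n(\C^2)$ is not a GIT quotient of any smooth affine variety by any reductive group.
\end{enumerate}
\end{thm}

Part (2) is Theorem \ref{thm.res} for $\Gamma=S_n$. We prove part (1) in four lemmas, after recalling how $H$ parametrizes algebras.
\pgap

For $n\geq 3$ a point $h\in H$ defines a subscheme $S_h\subset\P(U)$. It is cut out by a binary cubic, by two conics, or by the $4\times 4$ Pfaffians of a skew matrix of linear forms. Let $H^o\subset H$ be the open set where $S_h$ is finite, and put $H^o=H$ if $n=2$. We need the following theorem \cite{Mi, CE, Ca}, which is proved in this form in \cite[\S\S3--4]{LVW} and is elementary for $n=2$.
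\begin{quote}
\emph{The stack $[H^o/G]$ is isomorphic to the stack of commutative Gorenstein algebras of dimension $n$. Under this isomorphism $U$ is the trace-free part of the universal algebra.}
\end{quote}
So each $h\in H^o$ defines a multiplication on $A$. The difficulty is that $\Hilb^n(\C^2)$ also contains non-Gorenstein schemes. We will handle these by a general argument, with no need to classify the orbits in $H\setminus H^o$.

\begin{lem}\label{lem.codim}
The complement of $H^o$ has codimension at least three.
\end{lem}
\begin{proof}
Let $n\geq 3$. The condition $p\in S_h$ says that the value of $h$ at $p$ lies in an irreducible cone of codimension $n-2$. This cone is the origin if $n=3$ or $4$, and it is the set of decomposable two-forms if $n=5$. The values of $h$ at two distinct points can be prescribed independently. So
$$I=\{(h,p,q):\ p,q\in S_h,\ p\neq q\}$$
is irreducible, of dimension $\dim H$. The part of $I$ lying over $H\setminus H^o$ is a proper closed subset, and its fibres have dimension at least two.
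\end{proof}

In particular the multiplication on $A$ extends over all of $H$. It remains commutative, associative and unital. So a point of $Z$ gives an algebra of dimension $n$ together with two elements $x,y$. Let
$$\Delta\in(\cO(H)\otimes\vartheta^{-2})^G$$
be the discriminant of the trace form. The reduced algebras in $H^o$ form a dense orbit $G/S_n$. This orbit is affine, and its complement in $H_\Delta$ has codimension at least three, so it equals $H_\Delta$. Therefore
\begin{equation}\label{orbifold}
[Z_\Delta/G]\cong[(\C^2)^n/S_n].
\end{equation}

\begin{lem}\label{lem.minus}
The $(-\vartheta)$-semistable locus is $Z_\Delta$, and $Z\sslash G=(\C^2)^n/S_n$.
\end{lem}
\begin{proof}
By \eqref{orbifold}, $\cO(Z_\Delta)^G$ is the ring of multisymmetric polynomials. This ring is generated by the power sums $\operatorname{tr}(x^ay^b)$, which are regular on $Z$. So it equals $\cO(Z)^G$. It follows that every element of $(\cO(Z)\otimes\vartheta^{-2k})^G$ is $\Delta^k$ times an invariant polynomial.
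\end{proof}

Write $Y=\Hilb^n(\C^2)$. It is smooth and irreducible \cite{Fo}. Its Gorenstein locus $Y^o$ contains all schemes with at most one double point and no worse, so $Y\setminus Y^o$ has codimension at least two. Let $Z^+\subset Z$ be the open set where $x$ and $y$ generate the algebra, and let $P\subset Z^+$ be the part lying over $H^o$. By the parametrization theorem $P\to Y^o$ is a principal $G$-bundle.

\begin{lem}\label{lem.plus}
The $\vartheta$-semistable locus is $Z^+$, and $Z\sslash_\vartheta G=Y$. The preimage of $Y^o$ under the quotient map is $P$.
\end{lem}
\begin{proof}
We first check that $Z\setminus P$ has codimension at least two. Over $H_\Delta$, the pair $(x,y)$ fails to generate exactly when two of the $n$ points in $\C^2$ coincide, which happens in codimension two. The divisor $\{\Delta=0\}\subset H$ is irreducible, because $G$ has a dense orbit and its characters have rank one. The algebra $\C[t]/(t^2)\times\C^{n-2}$ has a one-dimensional automorphism group, so its orbit is dense in this divisor. As this algebra is Gorenstein and generated by one element, the claim follows.

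Let $\cO(1)$ be the determinant of the tautological bundle on $Y$. It is ample, and it pulls back to $\vartheta$ on $P$. So
$$(\cO(Z)\otimes\vartheta^k)^G=H^0(Y^o,\cO(k))=H^0(Y,\cO(k))$$
for all $k$. Taking $\Proj$ gives $Z\sslash_\vartheta G=Y$.

The bundle $\cO(1)$ is generated by the sections $m_1\wedge\dots\wedge m_n$, where the $m_i$ are monomials in $x$ and $y$. So a point of $Z$ is semistable exactly when one of these determinants is non-zero, that is, when it lies in $Z^+$.

Finally, $P$ and the preimage of $Y^o$ are both affine over $Y^o$, and they differ in codimension at least two. So they are equal.
\end{proof}

It remains to show that there are no stabilizers over $Y\setminus Y^o$. We use a homotopy argument of the kind employed by Schwarz \cite{Sch} to locate the singularities of a quotient.

\begin{lem}
The group $G$ acts freely on $Z^+$.
\end{lem}
\begin{proof}
It is enough to consider an orbit which is closed in $Z^+$. Let $L$ be its stabilizer and $N$ its slice representation. Since $Y$ is smooth, the cone $B=N\sslash L$ is smooth, so it is an affine space.

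Over the principal stratum the quotient map $N_\pr\to B_\pr$ is a principal $L$-bundle. By Lemmas \ref{lem.codim} and \ref{lem.plus} and the slice theorem, the cone $N\setminus N_\pr$ has codimension at least three. As $B$ is smooth and $N\to B$ is surjective, the same is true of $B\setminus B_\pr$. So $N_\pr$ and $B_\pr$ are both 4-connected, and hence $L$ is 3-connected. A reductive group with trivial $\pi_0$, $\pi_1$ and $\pi_3$ is trivial.
\end{proof}

This proves Theorem \ref{thm.hilb}.

\begin{rem}
The proof of Lemma \ref{lem.minus} works equally well for $H\oplus A^{\oplus d}$. Combining this with Theorem \ref{thm.pi1}, we get the following statement for every $d\geq 2$. The ring of multisymmetric polynomials $\cO((\C^d)^n)^{S_n}$ is the invariant ring of a representation of a connected reductive group if and only if $n\leq 5$. For $d=1$ it is of course such a ring for all $n$.
\end{rem}

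\section{Kleinian singularities}\label{sec.klein}

Theorem \ref{thm.res} rules out type $E_8$, but it says nothing about the solvable subgroups of $SL_2$. For these we use a different obstruction, coming from differential operators. The principle is due to Smith \cite{Sm}, and it was applied to cones over projective varieties by Hsiao \cite{Hs} and Mallory \cite{Ma}. Here we apply it to the resolution, since the singularity itself has plenty of differential operators.

\begin{thm}\label{thm.klein}
Let $\Gamma\subset SL_2$ be finite and let $Y$ be the minimal resolution of $X=\C^2/\Gamma$. Then $Y\cong Z\sslash_\theta G$, for some smooth affine $Z$ and reductive $G$, if and only if $\Gamma$ is cyclic.
\end{thm}

If $\Gamma$ is cyclic then $Y$ is toric, and it is a free GIT quotient of a vector space. The converse is the combination of the next two lemmas. We grade functions and tensors on $Y$ using the scaling action on $\C^2$, so that the co-ordinates have degree one.

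\begin{lem}
If $Y\cong Z\sslash_\theta G$ with $Z$ smooth and affine, then $H^0(Y,\Sym^mT_Y)$ contains a non-zero element of negative degree for some $m$.
\end{lem}
\begin{proof}
As in \eqref{affinization}, we may assume that $Z^{ss}_\theta$ is dense, and then $\cO(Z)^G=\cO(X)$. Choose a non-zero homogeneous $f\in\cO(X)$ of positive degree. It does not vanish identically on any component of the smooth affine variety $Z$, so there is a differential operator $D$ on $Z$ with $Df=1$. After applying the Reynolds operator we may assume that $D$ is $G$-invariant. Then $D$ acts on the ring $\cO(Z_s)^G$ for every semi-invariant $s$, so it defines a differential operator on $Y$. The homogeneous component of this operator of degree $-\deg f$ is non-zero. Take its principal symbol.
\end{proof}

\begin{lem}
If $\Gamma$ is not cyclic then $H^0(Y,\Sym^mT_Y)$ has no non-zero elements of negative degree.
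\end{lem}
\begin{proof}
Suppose that there is such an element, which we may take to be homogeneous. Pull it back to $\C^2\setminus 0$ and extend it over the origin. The result is a polynomial in the co-ordinates $x,y$ and the symbols $\xi,\eta$ of $\partial_x,\partial_y$. Write this polynomial as
$$R=(x\xi+y\eta)^j\,Q,$$
where $Q$ is not divisible by the Euler symbol $x\xi+y\eta$. If $Q$ has degree $a$ in $(x,y)$ and degree $b$ in $(\xi,\eta)$, then our hypothesis is that $a<b$. The polynomial $Q$ defines a curve in $\P^1\times\P^1$ which meets the diagonal $\{x\xi+y\eta=0\}$ in $a+b$ points, counted with multiplicity. We will show that it must meet it in more.

Let $\ell\in\P^1$ be a line whose stabilizer in $\Gamma$ has order four. There are at least six such lines. Indeed there are $6$, $12$ and $30$ in types $E_6$, $E_7$ and $E_8$, there are $6$ in type $D_4$, and there are $2r$ in type $D_{r+2}$ for $r\geq 3$. Choose co-ordinates such that $\ell=\{y=0\}$ and its stabilizer is generated by $g=\operatorname{diag}(i,-i)$. The corresponding point of the diagonal is $\{y=\xi=0\}$. Let $\mu$ be the multiplicity of $Q$ at this point. We claim that
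\begin{equation}\label{mult}
6\mu\geq 3b-a.
\end{equation}
Summing over six lines, this gives $a+b\geq 3b-a$, which contradicts $a<b$.
\pgap

To prove \eqref{mult}, consider the monomial valuation with $\nu(x)=1$ and $\nu(y)=3$. It corresponds to an exceptional curve on $Y$ \cite{IR}, and also to an exceptional curve $C$ on the minimal resolution $Y'$ of $\C^2/\langle g\rangle$. Any element of $\Gamma$ which fixes $\nu$ preserves $\ell$, so the stabilizer of $\nu$ is $\langle g\rangle$. Hence the rational map $Y'\dashrightarrow Y$ is \'etale at the generic point of $C$, and $R$ is regular there.

The toric chart of $Y'$ along $C$ has co-ordinates $s=y/x^3\in\C^*$ and $\tau=x^4\in\C$, with $C=\{\tau=0\}$. In terms of symbols,
$$s\partial_s=y\eta\quad\quad\mbox{and}\quad\quad 4\tau\partial_\tau=x\xi+3y\eta.$$
Decompose $R$ into weight vectors for the diagonal torus. Each of them is regular along $C$. The component of weight $(p,q)$ is $x^py^q$ times a polynomial in $x\xi$ and $y\eta$, and
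$$x^py^q=s^q\tau^{-e}\quad\quad\mbox{where}\quad e=-(p+3q)/4.$$
If $e>0$, regularity means that this component is divisible by $(x\xi+3y\eta)^e$. The Euler symbol has weight zero and is coprime to $x\xi+3y\eta$, so the same divisibility holds for the weight components of $Q$.

The terms of $Q$ of lowest order in $(y,\xi)$ are multiples of the monomials
$$x^{a-k}\,y^k\,\xi^{\mu-k}\,\eta^{b-\mu+k}.$$
Together they form the component of weight $(a-\mu,\,\mu-b)$, for which $e=(3b-a-2\mu)/4$. Since $x\xi+3y\eta$ vanishes at our point we must have $e\leq\mu$. This is \eqref{mult}.
\end{proof}

\begin{rem}
The two obstructions are independent. The quaternion group is solvable, so type $D_4$ is detected only by Theorem \ref{thm.klein}. On the other hand that theorem concerns surfaces only. Theorem \ref{thm.hilb} shows that in higher dimensions a crepant resolution can be a GIT quotient of a vector space even when $\Gamma$ is not solvable.
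\end{rem}

\end{document}
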